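\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\narrowto}{\rightharpoonup}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Tcal}{\mathcal{T}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\TGeo}{TGeo}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\TCD}{\mathsf{TCD}}
\newcommand{\sTBM}{\mathsf{sTBM}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\title{A short proof of the equivalence between the strong timelike Brunn-Minkowski inequality and the timelike curvature-dimension condition}
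\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We give a short proof of Farooqui's theorem that, on timelike $q$-essentially non-branching synthetic spacetimes, $\sTBM_q^*(K,N)$ is equivalent to $\TCD_q^e(K,N)$ and $\sTBM_q(K,N^+)$ is equivalent to $\TCD_q(K,N)$. A duality argument converts the strong Brunn-Minkowski inequality into a density bound for midpoints. This bound localizes to an inequality along geodesics, from which both equivalences follow by integration. The proof uses neither the measure contraction property nor the existence of optimal maps, and it needs the non-branching hypothesis only for absolutely continuous marginals.
\end{abstract}

\section{Introduction}

The subject of this paper is the relation between volume and entropy on spacetimes without a smooth structure. Such a spacetime is described by its time separation function, as in the frameworks of Kunzinger--S\"amann \cite{KS}, McCann \cite{McCannII} and Beran {\it et al.\@} \cite{Octet}. Lower bounds on its timelike Ricci curvature are expressed through the convexity of an entropy under optimal transport. McCann \cite{McCann} and Mondino--Suhr \cite{MS} found this description for smooth spacetimes. It led to the entropic condition $\TCD_q^e$ of Cavalletti--Mondino \cite{CM} and to the condition $\TCD_q$ of Braun \cite{Braun}.

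The model for these conditions is the $\CD$ condition of Sturm \cite{SturmII} and Lott--Villani \cite{LV}. Testing $\CD$ on uniform measures gives a Brunn-Minkowski inequality, and one may ask whether anything is lost in doing so. Magnabosco, Portinale and Rossi showed that nothing is lost on weighted Riemannian manifolds \cite{MPRI}. On essentially non-branching metric measure spaces they obtained the same conclusion for a {\it strong} Brunn-Minkowski inequality, which bounds from below the volume of the support of the optimal interpolation \cite{MPRII}. Farooqui established the Lorentzian versions of both results, in \cite{FarSmooth} and \cite{Far} respectively. We give a new proof of the main theorem of \cite{Far}; see Theorems \ref{easy}, \ref{entropic} and \ref{renyi}.

\medskip
\noindent{\bf Theorem}: {\it Let $q\in(0,1)$, $K\in\R$ and $N>1$. On a measured, globally hyperbolic, timelike $q$-essentially non-branching synthetic spacetime with continuous $\ell_+$,}
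\[
\sTBM_q^*(K,N)\iff\TCD_q^e(K,N),\qquad \sTBM_q(K,N^+)\iff\TCD_q(K,N).
\]

The difficulty is that the strong Brunn-Minkowski inequality applies only to uniform marginals, and controls only the support of the interpolation. The proofs in \cite{MPRII,Far} first derive a measure contraction estimate. They then invoke a theorem on the existence and uniqueness of optimal maps, from \cite{Kell} and \cite{Octet} respectively. The maps are used to cut step measures into matching uniform pieces, and the entropy inequality is recovered through successive approximations. In \cite{Far} one must also assemble geodesics from midpoints.

Our proof replaces these steps with two observations. First, a pair of uniform measures can be trimmed, without lowering a given transport functional, until all its optimal couplings lie in a prescribed superlevel set. By duality, this turns the bound on supports into a bound on densities, with no non-branching assumption. Second, a proper initial or final segment of an optimal plan is the only optimal plan between its marginals. The density bound therefore holds on every piece of such a segment, and this gives an inequality along almost every geodesic. From outside the paper we need only textbook measure theory, the four classical facts in Proposition \ref{tools}, and Euler's product for the sine.

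Several ingredients have precedents. Midpoints of bounded density were constructed from curvature-dimension conditions by Rajala \cite{Rajala}, and by Braun \cite{BraunGood} in the Lorentzian case, by minimizing an excess mass. Our use of duality is in the manner of Strassen \cite{Strassen}. The summation over level sets imitates the classical passage from the Brunn-Minkowski to the Pr\'ekopa--Leindler inequality \cite{Gardner}. Lemma \ref{splitting} is the familiar mixing argument; see \cite[Ch.\ 7]{Villani} and \cite{RajalaSturm,Braun,Far}. Pathwise forms of curvature-dimension conditions, and their integration, appear in \cite{SturmII,EKS,Braun}. We have not found the trimming argument of Lemma \ref{functional} in the literature.

Section 2 contains the definitions and two elementary lemmas. In Section 3 we check the easy implications, prove the density bound, localize it, and deduce the two converses.

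\section{Preliminaries}

\subsection{Synthetic Spacetimes}

We work in the setting of \cite{Far}.

\begin{defn}[Synthetic spacetime]
A {\it synthetic spacetime} is a Polish space $X$ with an upper semicontinuous function $\ell:X^2\to\{-\infty\}\cup[0,\infty)$ such that:
\begin{enumerate}
\item $\ell(x,x)\geq0$ and $\ell(x,y)\geq\ell(x,z)+\ell(z,y)$ for all $x,y,z\in X$;
\item whenever $\ell(x,y)\geq 0$, there is a {\it geodesic} from $x$ to $y$, meaning a continuous curve $\gamma:[0,1]\to X$ with these endpoints and with $\ell(\gamma_s,\gamma_t)=(t-s)\ell(x,y)$ for $s\leq t$.
\end{enumerate}
We write $x\leq y$ if $\ell(x,y)\geq0$ and $x\ll y$ if $\ell(x,y)>0$, and put $X_\ll^2:=\{(x,y):x\ll y\}$. The spacetime is {\it globally hyperbolic} if the set
\[
J(A,B):=\{z: x\leq z\leq y\text{ for some }x\in A,\ y\in B\}
\]
is compact for all compact $A$ and $B$.
\end{defn}

Throughout, $X$ is a globally hyperbolic synthetic spacetime, $\ell_+:=\max\{\ell,0\}$ is continuous, and $\m$ is a Radon measure on $X$ with full support. We fix $q\in(0,1)$, $K\in\R$ and $N>1$.

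For a geodesic $\gamma$ we put $|\gamma|:=\ell(\gamma_0,\gamma_1)$. The {\it timelike} geodesics, those with $|\gamma|>0$, form a Borel subset $\TGeo$ of $C([0,1],X)$. We use the evaluation maps $e_t(\gamma):=\gamma_t$ and the restriction maps $(r_s^t\gamma)_u:=\gamma_{(1-u)s+ut}$.

For $t\in(0,1)$, a point $z$ is a {\it $t$-midpoint} of $x\ll y$ if $\ell(x,z)=t\ell(x,y)$ and $\ell(z,y)=(1-t)\ell(x,y)$. In that case, a geodesic from $x$ to $z$ run on $[0,t]$, followed by a geodesic from $z$ to $y$ run on $[t,1]$, is a timelike geodesic $\gamma$. Indeed, the reverse triangle inequality gives $\ell(\gamma_u,\gamma_v)\geq(v-u)\ell(x,y)$ for all $u\leq v$. Strict inequality is excluded by $\ell(x,y)\geq\ell(x,\gamma_u)+\ell(\gamma_u,\gamma_v)+\ell(\gamma_v,y)$.

\subsection{Optimal Transport on Synthetic Spacetimes}

We write $\Pcal_c^{ac}(X)$ for the compactly supported probability measures $\mu\ll\m$, and $\narrowto$ for narrow convergence. It is convenient to allow transport between any two compactly supported measures of the same finite mass. Since $\ell$ is bounded above on compact sets, no integrability condition is needed.

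\begin{defn}[Optimal couplings and plans]
The {\it value} of a coupling $\pi$ is $\int\ell^q\,d\pi$, where $(-\infty)^q:=-\infty$. A coupling is {\it optimal} if no coupling with the same marginals has a larger value. A pair of measures is {\it $q$-timelike} if it has an optimal coupling concentrated on $X_\ll^2$.

A {\it plan} is a finite measure $\eta$ on $\TGeo$; thus all our plans are timelike. Its {\it marginals} are $(e_0)_\#\eta$ and $(e_1)_\#\eta$, and its value is $\int|\gamma|^q\,d\eta$. It is {\it optimal} if the coupling $(e_0,e_1)_\#\eta$ is optimal. We write $\mu_t:=(e_t)_\#\eta$ when the plan is clear from the context.
\end{defn}

Each $\mu_t$ is supported in the compact set $J(\spt\mu_0,\spt\mu_1)$.

\begin{prop}[Classical tools]\label{tools}\leavevmode
\begin{enumerate}
\item Let $P,Q$ be compact metric spaces and $w\in C(P\times Q)$. The supremum of $\int w\,d\pi$ over the couplings of two measures of equal finite mass is attained, and it is a narrowly continuous function of these measures {\rm\cite[Thms.\ 4.1, 5.20]{Villani}}.
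\item Let $\Omega$ and $Z$ be convex subsets of topological vector spaces, with $\Omega$ compact. If $L:\Omega\times Z\to\R$ is continuous and affine in each variable separately, then $\max_\Omega\inf_Z L=\inf_Z\max_\Omega L$ {\rm\cite{Sion}}.
\item If $f$ is a Borel surjection between Borel subsets of Polish spaces, then every finite Borel measure on its target is the pushforward under $f$ of a finite Borel measure {\rm\cite[Thm.\ 9.1.5]{Bogachev}}.
\item If a finite Borel measure $\nu$ on a Polish space vanishes on points, then every Borel set $E$ has Borel subsets of every measure in $[0,\nu(E)]$ {\rm\cite[\S1.12]{Bogachev}}.
\end{enumerate}
\end{prop}

The first item is usually stated for probability measures, and the general case follows by scaling. It shows in particular that a pair of measures is $q$-timelike whenever the product of their supports lies in $X_\ll^2$.

\begin{defn}[Timelike $q$-essential non-branching, \cite{Braun}]
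A set $G\subset\TGeo$ is {\it non-branching} if $r_0^s$ and $r_s^1$ are injective on $G$ for every $s\in(0,1)$. The spacetime is {\it timelike $q$-essentially non-branching} if every optimal plan with marginals in $\Pcal_c^{ac}(X)$ is concentrated on a non-branching set.
\end{defn}

\noindent{\bf Remark:} In \cite{Far} non-branching is required for arbitrary marginals, so our hypothesis follows from the one made there. We use it only through the next lemma.

\begin{lemma}[Splitting a plan]\label{splitting}
Let $X$ be timelike $q$-essentially non-branching, let $\eta$ be an optimal plan with marginals in $\Pcal_c^{ac}(X)$, and let $s\in(0,1)$.
\begin{enumerate}
\item Each of $(r_0^s)_\#\eta$ and $(r_s^1)_\#\eta$ is the unique optimal plan between its marginals.
\item There is a Borel map $T$ such that $\gamma=T(\gamma_s)$ for $\eta$-a.e.\ $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
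For $x\leq z\leq y$, the reverse triangle inequality and the strict concavity of $u\mapsto u^q$ give
\begin{equation}\label{concave}
\ell^q(x,y)\geq s^{1-q}\ell^q(x,z)+(1-s)^{1-q}\ell^q(z,y).
\end{equation}
If $x\ll y$, equality holds only when $z$ is an $s$-midpoint. Let $I$ be the value of $\eta$. Take couplings of $(\mu_0,\mu_s)$ and of $(\mu_s,\mu_1)$ with finite values $I_-$ and $I_+$. Gluing them along $\mu_s$ and integrating \eqref{concave} gives $I\geq s^{1-q}I_-+(1-s)^{1-q}I_+$. The two restrictions of $\eta$ have values $s^qI$ and $(1-s)^qI$, for which equality holds. Hence neither can be improved, and both are optimal.

Now let $\alpha$ and $\beta$ be any optimal plans from $\mu_0$ to $\mu_s$ and from $\mu_s$ to $\mu_1$. Disintegrate them as $\alpha=\int\alpha_z\,d\mu_s(z)$ and $\beta=\int\beta_z\,d\mu_s(z)$ with respect to $e_1$ and $e_0$. Let $\zeta$ be the image of $\int\alpha_z\otimes\beta_z\,d\mu_s(z)$ under concatenation at time $s$. Evaluate \eqref{concave} at $(\gamma_0,\gamma_s,\gamma_1)$ and integrate against $\zeta$. The right side gives $I$ and the left side gives at most $I$, so equality holds $\zeta$-a.e. Thus $\zeta$ is concentrated on $\TGeo$ and is an optimal plan from $\mu_0$ to $\mu_1$.

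It follows that $\zeta$ is concentrated on a non-branching set. So for $\mu_s$-a.e.\ $z$, the product $\alpha_z\otimes\beta_z$ is concentrated on a set of pairs in which each entry determines the other. By Fubini's theorem, $\alpha_z$ and $\beta_z$ are Dirac masses.

If $\alpha'$ is another optimal plan from $\mu_0$ to $\mu_s$, the same reasoning applies to $(\alpha+\alpha')/2$. Then $(\alpha_z+\alpha'_z)/2$ is a Dirac mass for a.e.\ $z$, so $\alpha=\alpha'$. Likewise $\beta$ is unique, which proves 1. For 2, let $T(z)$ be the concatenation of the two curves carrying $\alpha_z$ and $\beta_z$.
\end{proof}

\subsection{Timelike Curvature Conditions}

\begin{defn}[Distortion coefficients]
Let $\sin_k$ solve $f''+kf=0$ with $f(0)=0$ and $f'(0)=1$. For $t\in[0,1]$ and $\theta\geq0$ set
\[
\sigma_k^{(t)}(\theta):=\begin{cases}\sin_k(t\theta)/\sin_k(\theta)&k\theta^2<\pi^2,\\+\infty&k\theta^2\geq\pi^2,\end{cases}
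\qquad
\tau_{K,N}^{(t)}(\theta):=t^{1/N}\sigma_{K/(N-1)}^{(t)}(\theta)^{1-1/N},
\]
with $\sigma_k^{(t)}(0):=t$.
\end{defn}

For $k\theta^2<\pi^2$, Euler's product gives
\[
\sigma_k^{(t)}(\theta)=t\prod_{n\geq1}\frac{n^2\pi^2-t^2k\theta^2}{n^2\pi^2-k\theta^2}.
\]
The logarithm of each factor is a nondecreasing convex function of $k\theta^2$. Together with the definition, this gives the following properties, in which $c$ denotes either $\sigma_{K/N}$ or $\tau_{K,N}$.
\begin{enumerate}
\item[(D1)] The map $(t,\theta)\mapsto c^{(t)}(\theta)$ is continuous from $(0,1)\times[0,\infty)$ to $(0,\infty]$. It is nondecreasing in $\theta$ if $K\geq0$, and nonincreasing if $K<0$.
\item[(D2)] For fixed $\theta$, either $c^{(t)}(\theta)=\infty$ for all $t\in(0,1)$, or $t\mapsto c^{(t)}(\theta)$ is finite and continuous on $[0,1]$ with $c^{(0)}(\theta)=0$ and $c^{(1)}(\theta)=1$. In both cases $\liminf_{t\to1}c^{(t)}(\theta)\geq1$.
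\item[(D3)] For $t\in(0,1)$, the map $u\mapsto\log\sigma_k^{(t)}(\sqrt u)$ is convex on $\{u\geq0:ku<\pi^2\}$.
\end{enumerate}

Let $\mu$ be a compactly supported probability measure whose absolutely continuous part is $\rho\m$. Put $\Ent(\mu):=\int\rho\log\rho\,d\m$ if $\mu\ll\m$, and $\Ent(\mu):=\infty$ otherwise. Define
\[
S_N(\mu):=-\int\rho^{1-1/N}d\m,\qquad U_N(\mu):=\exp\left(-\Ent(\mu)/N\right).
\]
The inequalities of Jensen and H\"older give
\begin{equation}\label{jensen}
U_N(\mu)\leq-S_N(\mu)\leq\m(\spt\mu)^{1/N}.
\end{equation}

\begin{defn}[Curvature-dimension conditions]
The spacetime satisfies $\TCD_q(K,N)$ if every $q$-timelike pair $(\rho_0\m,\rho_1\m)\in\Pcal_c^{ac}(X)^2$ is joined by an optimal plan $\eta$ such that, for all $t\in[0,1]$ and $N'>N$,
\begin{equation}\label{TCD}
-S_{N'}(\mu_t)\geq\int\Big(\tau_{K,N'}^{(1-t)}(|\gamma|)\rho_0(\gamma_0)^{-1/N'}+\tau_{K,N'}^{(t)}(|\gamma|)\rho_1(\gamma_1)^{-1/N'}\Big)d\eta(\gamma).
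\end{equation}
It satisfies $\TCD_q^e(K,N)$ if every such pair is joined by an optimal plan $\eta$ such that, for all $t\in[0,1]$,
\begin{equation}\label{TCDe}
U_N(\mu_t)\geq\sigma_{K/N}^{(1-t)}(\Lambda)U_N(\mu_0)+\sigma_{K/N}^{(t)}(\Lambda)U_N(\mu_1),\qquad\Lambda^2:=\int|\gamma|^2d\eta.
\end{equation}
\end{defn}

For compact sets $A,B$ of positive measure, put $\m_A:=\m|_A/\m(A)$. Let $\Theta(A,B)$ be $\inf_{A\times B}\ell_+$ if $K\geq0$, and $\sup_{A\times B}\ell_+$ if $K<0$.

\begin{defn}[Strong Brunn-Minkowski conditions, \cite{Far}]
Consider the requirement that, whenever $A,B$ are compact sets of positive measure and $(\m_A,\m_B)$ is $q$-timelike, some optimal plan from $\m_A$ to $\m_B$ satisfies
\begin{equation}\label{BM}
\m(\spt\mu_t)^{1/N}\geq c^{(1-t)}(\Theta(A,B))\,\m(A)^{1/N}+c^{(t)}(\Theta(A,B))\,\m(B)^{1/N}\qquad\forall t\in[0,1].
\end{equation}
This is called $\sTBM_q(K,N)$ when $c=\tau_{K,N}$, and $\sTBM_q^*(K,N)$ when $c=\sigma_{K/N}$. The condition $\sTBM_q(K,N^+)$ means that $\sTBM_q(K,N')$ holds for every $N'>N$.
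\end{defn}

\subsection{Approximation by Uniform Measures}

Bounded densities are weak limits of multiples of indicator functions. We need this classical fact with compact sets and prescribed masses.

\begin{lemma}[Uniform approximation]\label{approx}
Let $A$ be a compact set whose points are $\m$-null, let $a>0$, and let $0\leq\nu\leq a\m|_A$. Then there are compact sets $A_n\subset A$ with $a\m(A_n)=(1-\frac1n)\nu(A)$ and $a\m|_{A_n}\narrowto\nu$.
\end{lemma}

\begin{proof}
A Borel set $E\subset A$ contains a compact set of any prescribed measure $r\in[0,\m(E))$. Indeed, Proposition \ref{tools}(4) and inner regularity provide compact sets $E\supset E_1\supset E_2\supset\cdots$ with $r<\m(E_k)\leq r+1/k$, and we take their intersection.

Fix a metric for the topology, and partition $A$ into finitely many Borel sets of diameter less than $1/n$. In each piece $E$ with $\nu(E)>0$, choose a compact set of measure $(1-\frac1n)\nu(E)/a$. Let $A_n$ be the union of these sets. The convergence follows from the uniform continuity of continuous functions on $A$.
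\end{proof}

\section{Main Results}

\subsection{From Curvature-Dimension to Strong Brunn-Minkowski}

This direction is the standard one, and we argue as in \cite{MPRII,Far}.

\begin{theorem}\label{easy}
The condition $\TCD_q(K,N)$ implies $\sTBM_q(K,N^+)$, and $\TCD_q^e(K,N)$ implies $\sTBM_q^*(K,N)$.
\end{theorem}

\begin{proof}
Apply \eqref{TCD} or \eqref{TCDe} to $(\m_A,\m_B)$. For $\eta$-a.e.\ $\gamma$ we have $\rho_0(\gamma_0)=1/\m(A)$ and $\rho_1(\gamma_1)=1/\m(B)$. Also $U_N(\m_A)=\m(A)^{1/N}$, and likewise for $B$. Both $|\gamma|$ and $\Lambda$ lie between $\inf_{A\times B}\ell_+$ and $\sup_{A\times B}\ell_+$. By monotonicity of the coefficients, replacing them with $\Theta(A,B)$ does not increase the right side. Bounding the left side by \eqref{jensen} gives \eqref{BM}, with $N'$ in place of $N$ in the first case.
\end{proof}

\subsection{Strong Brunn-Minkowski Spacetimes Have Midpoints of Bounded Density}\label{secbounded}

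In this section and the next we assume one of $\sTBM_q(K,N)$ and $\sTBM_q^*(K,N)$, and $c$ denotes the corresponding coefficient. The present section does not use non-branching.

Fix compact sets $P,Q$ of positive measure with $P\times Q\subset X_\ll^2$, and put $Y:=J(P,Q)$.

\begin{lemma}[Absence of atoms]\label{atoms}
Every point of $P\cup Q$ is $\m$-null.
\end{lemma}

\begin{proof}
Suppose that $x\in P$ has positive measure. Choose $l_0,l_1$ with $0<l_0\leq\ell(x,\cdot)\leq l_1$ on $Q$. For any plan from $\delta_x$ to $\m_Q$, the measure $\mu_t$ is supported in the closed set $\{z\in Y:tl_0\leq\ell_+(x,z)\leq tl_1\}$. For $t>0$ this set lies in $\{z\in Y:0<\ell_+(x,z)\leq tl_1\}$, which decreases to the empty set as $t\to0$. Since $\m(Y)<\infty$, we get $\m(\spt\mu_t)\to0$. But \eqref{BM} for the pair $(\{x\},Q)$, together with (D2), gives $\liminf_{t\to0}\m(\spt\mu_t)\geq\m(\{x\})$, a contradiction. The argument for $Q$ is symmetric.
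\end{proof}

Now fix $t\in(0,1)$ and $a,b>0$, and define $C$ by
\begin{equation}\label{defC}
C^{-1/N}:=c^{(1-t)}(\Theta(P,Q))\,a^{-1/N}+c^{(t)}(\Theta(P,Q))\,b^{-1/N}.
\end{equation}
The coefficients here are finite, by \eqref{BM} for $(P,Q)$, so $0<C<\infty$. Let $\Tcal$ be the set of triples $(x,z,y)\in P\times Y\times Q$ in which $z$ is a $t$-midpoint of $x\ll y$. It is compact because $\ell_+$ is continuous.

Let $\Dcal$ be the set of pairs $\nu=(\nu_0,\nu_1)$ of measures with a common mass $|\nu|\geq0$ such that
\[
\nu_0\leq a\m|_P,\qquad\nu_1\leq b\m|_Q.
\]
We order $\Dcal$ componentwise. Call $\nu\in\Dcal$ {\it uniform} if $\nu=(a\m|_A,b\m|_B)$ for compact sets $A\subset P$ and $B\subset Q$. Uniform pairs have three properties.
\begin{enumerate}
\item[(U1)] Every $\nu'\in\Dcal$ is a narrow limit of uniform pairs. If $\nu'\leq\nu$ with $\nu$ uniform, these pairs can be taken below $\nu$. This follows from Lemmas \ref{approx} and \ref{atoms}.
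\item[(U2)] A decreasing sequence of uniform pairs converges narrowly to a uniform pair, namely the one given by the intersections of the compact sets.
\item[(U3)] A nonzero uniform pair $\nu$ is joined by an optimal plan with $|\nu|\leq C\m(\spt\mu_t)$. This follows from \eqref{BM} and (D1), since $\m(A)=|\nu|/a$ and $\m(B)=|\nu|/b$.
\end{enumerate}

The next lemma is the heart of the proof. It upgrades (U3) from sets to functions, and from uniform pairs to all of $\Dcal$.

\begin{lemma}[Functional form of the inequality]\label{functional}
Let $\varphi\in C(P)$, $\psi\in C(Q)$ and $0\leq h\in C(Y)$ satisfy
\[
w(x,y):=\ell^q(x,y)-\varphi(x)-\psi(y)\leq h(z)\qquad\forall(x,z,y)\in\Tcal.
\]
Then $\int w\,d\pi\leq C\int_Yh\,d\m$ for every coupling $\pi$ of a pair in $\Dcal$.
\end{lemma}

\begin{proof}
For $\lambda>0$ and $\nu\in\Dcal$, let $F_\lambda(\nu)$ be the maximum of $\int(w-\lambda)\,d\pi$ over the couplings $\pi$ of $\nu$. Put $V(\lambda):=\sup_\Dcal F_\lambda<\infty$. By Proposition \ref{tools}(1), $F_\lambda$ is narrowly continuous. The maximizing couplings are exactly the optimal ones, because the integral of $\varphi+\psi+\lambda$ depends only on the marginals.

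\paragraph{Step 1: Trimming.}
Fix $\lambda>0$ and $v<V(\lambda)$. Let $\Fcal$ be the family of uniform pairs with $F_\lambda\geq v$. It is nonempty by (U1). Choose $\nu^1\geq\nu^2\geq\cdots$ in $\Fcal$ so that $|\nu^{n+1}|$ is within $1/n$ of the infimum of the masses of the members of $\Fcal$ below $\nu^n$. By (U2) and continuity, the limit $\nu$ belongs to $\Fcal$. By construction, no member of $\Fcal$ below $\nu$ has smaller mass.

We claim that every optimal coupling $\pi$ of $\nu$ is concentrated on $\{w\geq\lambda\}$. Otherwise the marginals $\nu'\leq\nu$ of $\pi|_{\{w\geq\lambda\}}$ satisfy $|\nu'|<|\nu|$ and
\[
F_\lambda(\nu')\geq\int_{\{w\geq\lambda\}}(w-\lambda)\,d\pi>\int(w-\lambda)\,d\pi=F_\lambda(\nu)\geq v.
\]
By (U1), some uniform pair below $\nu$ also has mass less than $|\nu|$ and $F_\lambda>v$. This contradicts the choice of $\nu$.

\paragraph{Step 2: Bounding the mass.}
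If $\nu\neq0$, take the plan given by (U3). By Step 1, almost every curve of this plan satisfies $h(\gamma_t)\geq w(\gamma_0,\gamma_1)\geq\lambda$. Hence $\spt\mu_t$ lies in the closed set $\{h\geq\lambda\}\subset Y$, and $|\nu|\leq C\m(\{h\geq\lambda\})$. This bound is trivial if $\nu=0$. For $\delta>0$ it gives
\[
V(\lambda+\delta)\geq F_\lambda(\nu)-\delta|\nu|\geq v-C\delta\,\m(\{h\geq\lambda\}).
\]
Letting $v\to V(\lambda)$, we obtain
\begin{equation}\label{increment}
V(\lambda)-V(\lambda+\delta)\leq C\delta\,\m(\{h\geq\lambda\}).
\end{equation}

\paragraph{Step 3: Summing over levels.}
We have $V(\lambda)=0$ for $\lambda\geq\max w$. Summing \eqref{increment} over $\lambda=\delta,2\delta,\dots$ therefore shows that every coupling $\pi$ of a pair in $\Dcal$ satisfies
\[
\int(w-\delta)\,d\pi\leq V(\delta)\leq C\sum_{k\geq1}\delta\,\m(\{h\geq k\delta\})\leq C\int_Yh\,d\m.
\]
Let $\delta\to0$.
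\end{proof}

\begin{theorem}[Midpoints of bounded density]\label{bounded}
Every nonzero pair $(\mu_0,\mu_1)\in\Dcal$ is joined by an optimal plan with $\mu_t\leq C\m$.
\end{theorem}

\begin{proof}
Let $\pi$ be an optimal coupling of the pair, with value $I$. Let $\Omega$ be the narrowly compact convex set of measures on $\Tcal$ with the same mass as $\mu_0$. For $\omega\in\Omega$ and continuous functions $\varphi,\psi$ and $h\geq0$ on $P,Q$ and $Y$, put $w:=\ell^q-\varphi-\psi$ and
\[
L(\omega;\varphi,\psi,h):=\int\big(w(x,y)-h(z)\big)d\omega+\int\varphi\,d\mu_0+\int\psi\,d\mu_1+C\int_Yh\,d\m.
\]
Fix $(\varphi,\psi,h)$. Adding a constant to $\varphi$ does not change $L$, so we may assume that $\max_\Tcal(w-h)=0$. Lemma \ref{functional} then gives
\[
\max_{\omega\in\Omega}L=\int\varphi\,d\mu_0+\int\psi\,d\mu_1+C\int_Yh\,d\m\geq\int(\varphi+\psi+w)\,d\pi=I.
\]
By Proposition \ref{tools}(2), a single $\omega\in\Omega$ satisfies $L(\omega;\varphi,\psi,h)\geq I$ for all $(\varphi,\psi,h)$.

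Taking all three functions to be zero gives $\int\ell^q(x,y)\,d\omega\geq I$. Taking large multiples of one function, with the other two zero, shows that the $x$- and $y$-marginals of $\omega$ are $\mu_0$ and $\mu_1$, and that its $z$-marginal is at most $C\m$. Finally, $(e_0,e_t,e_1)$ maps the geodesics from $P$ to $Q$ onto $\Tcal$. So Proposition \ref{tools}(3) lifts $\omega$ to the required plan.
\end{proof}

\subsection{The Density Bound Along Geodesics}

We now assume in addition that $X$ is timelike $q$-essentially non-branching. Let $(\rho_0\m,\rho_1\m)=(\mu_0,\mu_1)\in\Pcal_c^{ac}(X)^2$, with finite Borel densities. For a plan with $\mu_t=\rho_t\m$ we write
\[
j_t(\gamma):=\rho_t(\gamma_t)^{-1/N},
\]
which is positive and finite for almost every $\gamma$. Our aim is the inequality
\begin{equation}\label{pathwise}
j_t(\gamma)\geq c^{(1-t)}(|\gamma|)\,j_0(\gamma)+c^{(t)}(|\gamma|)\,j_1(\gamma)\qquad\text{for $\eta$-a.e.\ }\gamma.
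\end{equation}

Fix a metric for the topology, and consider the closed balls with rational radii and centres in a countable dense set. A {\it box} is a set
\[
R=\{(x,y)\in P\times Q:\rho_0(x)\leq a,\ \rho_1(y)\leq b\},
\]
where $a,b$ are positive rationals, $P$ and $Q$ are the intersections of $\spt\mu_0$ and $\spt\mu_1$ with two such balls, and $P\times Q\subset X_\ll^2$. We regard $P,Q,a,b$ as part of the box, and write $C_R$ for the constant \eqref{defC}. There are countably many boxes, and they have two properties.
\begin{enumerate}
\item[(B1)] By continuity of $\ell_+$, each pair $x\ll y$ in $\spt\mu_0\times\spt\mu_1$ lies in boxes for which $(a,b,\Theta(P,Q))$ is arbitrarily close to $(\rho_0(x),\rho_1(y),\ell(x,y))$.
\item[(B2)] Let $\pi$ be a coupling of $(\mu_0,\mu_1)$, and let $\pi'\leq\pi$ be a nonzero measure concentrated on $R$. Then the marginals of $\pi'$ are at most $a\m|_P$ and $b\m|_Q$, so Theorem \ref{bounded} applies to them.
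\end{enumerate}

\begin{lemma}[Localization for unique plans]\label{unique}
Suppose that $\eta$ is the unique optimal plan from $\mu_0$ to $\mu_1$. Then for each $t\in(0,1)$ we have $\mu_t\ll\m$, and \eqref{pathwise} holds.
\end{lemma}

\begin{proof}
Let $R$ be a box such that $G:=(e_0,e_1)^{-1}(R)$ has positive $\eta$-measure. By (B2), there is an optimal plan $\eta'$ with the same marginals as $\eta|_G$ and with $(e_t)_\#\eta'\leq C_R\m$. The plan $\eta-\eta|_G+\eta'$ has the same marginals as $\eta$ and no smaller value, so it equals $\eta$. Hence
\[
(e_t)_\#(\eta|_G)=(e_t)_\#\eta'\leq C_R\m.
\]
By (B1), the countably many sets $G$ cover $\eta$-almost every curve, so $\mu_t=\rho_t\m$ for some $\rho_t$.

By Lemma \ref{splitting}(2), $\gamma=T(\gamma_t)$ for $\eta$-a.e.\ $\gamma$. Thus $(e_t)_\#(\eta|_G)$ is the restriction of $\mu_t$ to $T^{-1}(G)$, and $\rho_t(\gamma_t)\leq C_R$ for $\eta$-a.e.\ $\gamma\in G$. Outside a single $\eta$-null set, we therefore have
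\[
j_t(\gamma)\geq c^{(1-t)}(\Theta(P,Q))\,a^{-1/N}+c^{(t)}(\Theta(P,Q))\,b^{-1/N}
\]
for every box containing $(\gamma_0,\gamma_1)$. Now \eqref{pathwise} follows from (B1) and (D1).
\end{proof}

We do not need to prove that optimal plans are unique. It is enough that their initial and final segments are.

\begin{theorem}[Pathwise inequality]\label{path}
Let $(\mu_0,\mu_1)\in\Pcal_c^{ac}(X)^2$ be $q$-timelike.
\begin{enumerate}
\item Some optimal plan from $\mu_0$ to $\mu_1$ has $\mu_{1/2}\ll\m$.
\item For every such plan $\eta$ and every $t\in[0,1]$, we have $\mu_t\ll\m$ and \eqref{pathwise} holds. The coefficients in \eqref{pathwise} are finite for $\eta$-a.e.\ $\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\it Proof of 1).} Let $\pi$ be an optimal coupling concentrated on $X_\ll^2$. By (B1), it is a countable sum of nonzero measures $\pi_n$, each concentrated on a box. By (B2), the marginals of $\pi_n$ are joined by an optimal plan $\eta_n$ with $(e_{1/2})_\#\eta_n\ll\m$. The plan $\sum_n\eta_n$ joins $\mu_0$ to $\mu_1$, and its value is at least that of $\pi$. So it is optimal.

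\medskip
{\it Proof of 2).} By Lemma \ref{splitting}(1), we may apply Lemma \ref{unique} to the restrictions of $\eta$ to $[0,\frac12]$ and $[\frac12,1]$. This shows that $\mu_s\ll\m$ for every $s$. For $s\in(\frac12,1)$ it also gives, after dropping a positive term,
\[
j_s\geq c^{(2s-1)}(|\gamma|/2)\,j_1\qquad\eta\text{-a.e.}
\]
Fix $t\in(0,1)$ and let $\max\{t,\frac12\}<s<1$. Since $\mu_s\in\Pcal_c^{ac}(X)$, the same two lemmas apply to the restriction of $\eta$ to $[0,s]$, and give
\[
j_t\geq c^{(1-t/s)}(s|\gamma|)\,j_0+c^{(t/s)}(s|\gamma|)\,j_s\qquad\eta\text{-a.e.}
\]
Let $s\to1$ along a sequence. The first inequality and (D2) give $\liminf j_s\geq j_1$ almost everywhere. The second inequality and (D1) then give \eqref{pathwise}.

Since $j_t<\infty$ and $j_0,j_1>0$ almost everywhere, the coefficients are finite almost everywhere. By (D2), \eqref{pathwise} is then an equality for $t=0$ and $t=1$.
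\end{proof}

\subsection{The Equivalence of \texorpdfstring{$\sTBM_q^*(K,N)$ and $\TCD_q^e(K,N)$}{the Reduced and Entropic Conditions}}

\begin{theorem}\label{entropic}
If $X$ is timelike $q$-essentially non-branching and satisfies $\sTBM_q^*(K,N)$, then it satisfies $\TCD_q^e(K,N)$.
\end{theorem}

\begin{proof}
Given a $q$-timelike pair in $\Pcal_c^{ac}(X)^2$, take the plan $\eta$ of Theorem \ref{path}, with $c=\sigma_{K/N}$. Finiteness of the coefficients means that $K|\gamma|^2<N\pi^2$ almost everywhere. Hence $K\Lambda^2<N\pi^2$, and \eqref{TCDe} is an equality for $t=0,1$. Let $t\in(0,1)$.

For a positive $f\in L^1(\eta)$, let $g(f):=\exp\int\log f\,d\eta\in[0,\infty)$ be its geometric mean. This is monotone in $f$, and
\[
g(f_0)+g(f_1)\leq g(f_0+f_1).
\]
Indeed, if the right side vanishes then so does the left. Otherwise Jensen's inequality gives $g(f_i)/g(f_0+f_1)\leq\int f_i/(f_0+f_1)\,d\eta$ for $i=0,1$, and these bounds add up to $1$.

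Each $j_s$ is integrable by \eqref{jensen}, and $g(j_s)=U_N(\mu_s)$. So \eqref{pathwise} gives
\[
U_N(\mu_t)\geq g\big(c^{(1-t)}(|\gamma|)\,j_0\big)+g\big(c^{(t)}(|\gamma|)\,j_1\big).
\]
By (D3) and Jensen's inequality, $\int\log c^{(t)}(|\gamma|)\,d\eta\geq\log c^{(t)}(\Lambda)$. The last term is therefore at least $c^{(t)}(\Lambda)U_N(\mu_1)$; when $U_N(\mu_1)=0$ this bound is trivial. The other term is treated in the same way, and \eqref{TCDe} follows.
\end{proof}

\subsection{The Equivalence of \texorpdfstring{$\sTBM_q(K,N^+)$ and $\TCD_q(K,N)$}{the Sharp Conditions}}

\begin{theorem}\label{renyi}
If $X$ is timelike $q$-essentially non-branching and satisfies $\sTBM_q(K,N^+)$, then it satisfies $\TCD_q(K,N)$.
\end{theorem}

\begin{proof}
Given a $q$-timelike pair in $\Pcal_c^{ac}(X)^2$, apply Theorem \ref{path}(1) with any one exponent larger than $N$. This gives an optimal plan $\eta$ with $\mu_{1/2}\ll\m$. That property does not involve the exponent, so Theorem \ref{path}(2) applies to the same plan for every $N'>N$, with $c=\tau_{K,N'}$. Since $\int\rho_t(\gamma_t)^{-1/N'}d\eta=-S_{N'}(\mu_t)$, integrating \eqref{pathwise} gives \eqref{TCD}.
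\end{proof}

Together with Theorem \ref{easy}, Theorems \ref{entropic} and \ref{renyi} prove the theorem stated in the introduction.

\end{document}
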